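\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\V}{\mathcal{V}^*}
\newcommand{\lo}{\underline{v}}
\newcommand{\hi}{\overline{v}}

\title{A Direct Proof That Money Burning Improves\\ Mediated Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why should a Sender gain from being allowed to waste more money? Liu and Yu
prove that, in generic games with transparent motives, enlarging a burning
budget that already exceeds the range of the Sender's payoffs strictly
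benefits him, unless mediation is worth no more than cheap talk. We give an
elementary proof of this theorem under the same hypotheses. If a mechanism
never exhausts its budget and its outcome is not a cheap-talk outcome, three
explicit substitutions turn it into a better mechanism. The proof needs no
duality, concavification, or induction, and no characterization of the
cheap-talk value.

\medskip
\noindent\textbf{Keywords:} mediation, money burning, cheap talk, transparent
motives

\noindent\textbf{JEL Classification:} D82, D83
\end{abstract}

\section{Introduction}\label{sec:intro}

What can a mediator do with burning capacity that is left unused? Consider a
Sender who cares only about the Receiver's action. He reports his type to a
mediator, who sends the Receiver a message and publicly burns some of the
Sender's money, up to a budget. The main result of \citet[Theorem~2]{LY}
concerns budgets larger than the range of the Sender's payoffs. Under a generic
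condition on the Receiver's preferences, any increase in such a budget strictly
raises the Sender's value, unless that value is the one he obtains from cheap
talk.

Liu and Yu derive this result from the Lagrange multipliers of the incentive
constraints. They first establish a minimax formula for the value, then study
its saddle points, and finally argue by induction on the support of the prior.
We prove the result by exhibiting the better mechanism.

The proof turns on one question: does the Receiver ever take an action that is
worth more to the Sender than his equilibrium payoff? If she does not, then no
money is burned and all messages pay the same, so the Sender could send them
himself. This is cheap talk. If she does, then spare budget lets us create a
message that burns nothing and makes such an action her \emph{unique} best
response. The mediator can now ignore the report with small probability and
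send that message. The Receiver still obeys, and every type gains the same
amount.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} states the
improvement step as Proposition~\ref{prop:improve} and deduces the theorem.
Section~\ref{sec:discuss} compares the two proofs. The appendix contains every
proof omitted from the text.

\subsection{Related Literature}

Our paper belongs to the literature on mediated communication
\citep{Myerson,Forges}, a protocol that lies between cheap talk \citep{CS} and
Bayesian persuasion \citep{KG}. The model, Theorem~\ref{thm:main}, and
Corollary~\ref{cor:generic} are due to \citet{LY}, whose proof of the theorem
is the only earlier one we know. Our contribution is the new proof. Two of its
moves have counterparts in their dual argument. They too use the budget
threshold when splitting a posterior, and they too perturb a belief at which
the best response is unique. The generic condition that supplies such beliefs
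also appears in \citet{LRS}.

In method, the closest work is \citet{CD}. They express incentive compatibility
as zero covariance between posteriors and Sender values. They observe that
probability can then be moved from low-value to high-value posteriors without
changing the mean posterior. Our first step borrows this reweighting and
offsets its effect on payoffs by additional burning. Our last step places a
favorable posterior between the prior and an unfavorable one, which is the
configuration they call directional improvability. We do not invoke their
theorems.

Our description of outcomes by recommended actions is the standard one of
\citet{Myerson}, which \citet{Salamanca} uses to study mediation without
burning. \citet{LR} characterize cheap talk under transparent motives, starting
from the Sender's indifference among messages. The theorem needs only the
elementary fact that an indifferent Sender is willing to randomize. Voluntary
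burning is studied by \citet{AB} and \citet{Kartik}.

\section{Model}\label{sec:model}

Section~\ref{sec:setup} recalls the model of \citet{LY}, and
Section~\ref{sec:simplify} rewrites its equilibria as finite lists of vectors.

\subsection{Basic Setup}\label{sec:setup}

\paragraph{Primitives.} The type set $\Theta$ and the action set $A$ are
finite, and the prior $\mu_0\in\Delta(\Theta)$ has full support. The Sender
(he) knows $\theta$, and the Receiver (she) chooses $a$. If an amount $t$ is
burned, he receives $v(a)-t$ and she receives $u(a,\theta)$.

\paragraph{Mechanisms.} A mechanism with budget $C\in[0,+\infty]$ has a finite
set $M$ of reports and a finite set $S$ of messages. It assigns to each report
$m$ a finitely supported distribution $\phi(\cdot|m)$ over pairs
$(s,t)\in S\times\mathbb R$ with $0\le t\le C$. The Sender reports after
learning his type. The Receiver sees both $s$ and $t$ before acting.

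\paragraph{Equilibrium and values.} In a perfect Bayesian equilibrium, each
type reports optimally, the Receiver best responds to her belief after each
$(s,t)$, and beliefs obey Bayes' rule wherever it applies. Let $\V_C(\mu_0)$ be
the supremum of the Sender's expected payoff over mechanisms with budget $C$
and their equilibria. It is nondecreasing in $C$. Let $\V_{CT}(\mu_0)$ be his
highest equilibrium payoff under cheap talk, in which he chooses the message
himself and nothing is burned.

\paragraph{Best responses.} For any $q\in\mathbb R_+^\Theta$, normalized or
not, write
\[
RO(q)\triangleq\arg\max_{a\in A}\sum_{\theta}q(\theta)u(a,\theta).
\]
For each $a$, the set $\{q: a\in RO(q)\}$ is a closed convex cone. Let $\lo$
and $\hi$ be the smallest and largest values of $v$ among actions that are best
responses to some belief. Thus $\hi-\lo$ is the range of the Sender's
belief-value correspondence, which is the budget threshold of \citet{LY}.

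\subsection{Simplifying the Problem}\label{sec:simplify}

We record a message by the action it induces, the amount it burns, and the
vector $q$ of its joint probabilities with the types.

\begin{definition}[Plans]\label{def:plan}
A plan with budget $C$ and value $k$ is a finite list of entries
$(q_i,a_i,t_i)$, with mass $q_i\in\mathbb R_+^\Theta$, action $a_i\in RO(q_i)$,
and real burn $t_i\in[0,C]$, such that
\begin{align}
\sum_i q_i&=\mu_0,\tag{BP}\label{eq:BP}\\
\sum_i\bigl(v(a_i)-t_i\bigr)\,q_i&=k\,\mu_0.\tag{IC}\label{eq:IC}
\end{align}
Entries with $q_i=0$ are discarded.
\end{definition}

Both conditions are equations in $\mathbb R^\Theta$. The first is Bayes
plausibility, and the second says that every type expects the payoff $k$.
Different entries may share a posterior or an action. In particular, for
$0<C<\infty$, any burn can be turned into a lottery between $0$ and $C$. The
substitution
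\begin{equation}\label{eq:lottery}
(q,a,t)\quad\longrightarrow\quad
\Bigl(\bigl(1-\tfrac tC\bigr)q,\;a,\;0\Bigr),\qquad
\Bigl(\tfrac tC\,q,\;a,\;C\Bigr)
\end{equation}
changes neither sum.

\begin{lemma}\label{lem:plans}
\leavevmode
\begin{enumerate}
\item[(i)] The Sender's equilibrium payoffs under mechanisms with budget $C$
are exactly the values of plans with budget $C$. Every cheap-talk equilibrium
payoff is the value of a plan with budget $0$, so
$\V_{CT}(\mu_0)\le\V_0(\mu_0)$.
\item[(ii)] If $0<C<\infty$, some plan with budget $C$ has value $\V_C(\mu_0)$.
\item[(iii)] If a plan with value $k$ has $v(a_i)\le k$ for all $i$, then it
burns nothing and is the outcome of a cheap-talk equilibrium with payoff $k$.
\end{enumerate}
\end{lemma}

The lemma is routine. Each entry receives its own message, so the burn tells
the Receiver nothing that the message does not.

\section{Unused Budget Improves Mediated Communication}\label{sec:main}

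We impose the generic condition of \citet[Assumption~1]{LY}.

\begin{assumption}\label{ass:generic}
An action that is a best response to a belief is the unique best response to
some belief with the same support.
\end{assumption}

The work is done by the following proposition.

\begin{proposition}\label{prop:improve}
Let Assumption~\ref{ass:generic} hold, and let $\hi-\lo<C<\infty$. If a plan
with value $k$ has $t_i<C$ for all $i$ and $v(a_j)>k$ for some $j$, then
$\V_C(\mu_0)>k$.
\end{proposition}

\begin{proof}[Proof Overview]
Normalize $k=0$ and let $w_i=v(a_i)-t_i$. First, multiply each mass $q_i$ by
$1+\varepsilon w_i$ and divide each net payoff $w_i$ by the same factor. This
preserves \eqref{eq:BP} and \eqref{eq:IC}, and it ensures that entry $j$ burns
a positive amount. Second, cut two small pieces off entry $j$, one of which has
$a_j$ as its unique best response. Give both the net payoff $\lo$, which is
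feasible at every belief, and compensate by adjusting the burn on the
remainder. Third, apply \eqref{eq:lottery} to the piece with the unique best
response, and add a small multiple of $\mu_0$ to the part that burns nothing.
After rescaling, the value is positive. Appendix~\ref{app:main} gives the
complete proof.
\end{proof}

\begin{theorem}[{\citealp[Theorem~2]{LY}}]\label{thm:main}
Let Assumption~\ref{ass:generic} hold, and let $\hi-\lo<C_1<C_2\le+\infty$.
Then
\[
\V_{C_2}(\mu_0)>\V_{C_1}(\mu_0)
\qquad\text{or}\qquad
\V_{C_2}(\mu_0)=\V_0(\mu_0)=\V_{CT}(\mu_0).
\]
\end{theorem}

\begin{proof}
If the first alternative fails, monotonicity gives
$\V_{C_1}(\mu_0)=\V_{C_2}(\mu_0)\triangleq k$. Fix a finite $C\in(C_1,C_2]$, so
that $\V_C(\mu_0)=k$ as well. By Lemma~\ref{lem:plans}(ii), some plan with
budget $C_1$ has value $k$. All its burns are below $C$, so
Proposition~\ref{prop:improve} forces $v(a_i)\le k$ for all $i$. Parts (iii)
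and (i) of Lemma~\ref{lem:plans} now give
\[
k\le\V_{CT}(\mu_0)\le\V_0(\mu_0)\le\V_{C_2}(\mu_0)=k.\qedhere
\]
\end{proof}

Proposition~\ref{prop:improve} applies to every plan, so it describes optimal
outcomes as well as the optimal value.

\begin{corollary}\label{cor:outcomes}
Let Assumption~\ref{ass:generic} hold, and let $\hi-\lo<C<\infty$. An
equilibrium that attains $\V_C(\mu_0)$ either burns the whole budget with
positive probability, or burns nothing and has the same joint distribution of
types and actions as some cheap-talk equilibrium.
\end{corollary}

The proposition also yields the sufficient condition for strict improvement in
\citet[Proposition~3]{LY}, without the theorem of \citet{CD} used there.

\begin{corollary}\label{cor:generic}
Let Assumption~\ref{ass:generic} hold. If $\V_{CT}$ is constant near $\mu_0$
and $\V_{CT}(\mu_0)<\hi$, then $\V_C(\mu_0)>\V_0(\mu_0)$ for every
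$C>\hi-\lo$.\footnote{By \citet{LR}, the cheap-talk value is attained and
equals the quasiconcave envelope of $\mu\mapsto\max_{a\in RO(\mu)}v(a)$. Liu
and Yu assume that this envelope is constant near $\mu_0$ and differs at
$\mu_0$ from the concave envelope. The latter condition implies
$\V_{CT}(\mu_0)<\hi$.}
\end{corollary}

\subsection{The Salesman Example}

We illustrate the construction with the example of \citet{LY}. Quality is high
with probability $p<\frac12$, and buying is a best response when high quality
is at least as likely as low quality. The salesman earns $1$ from a sale and
$0$ otherwise. Write masses in the order (high, low), and let $1<C<\infty$.
Revealing quality and burning the commission gives a plan with value $0$:
\[
\bigl((p,0),\ \text{buy},\ 1\bigr),\qquad
\bigl((0,1-p),\ \text{do not buy},\ 0\bigr).
\]
Buying is already the unique best response in the first entry, so only the
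third step is needed. Substitution \eqref{eq:lottery} creates an entry with
mass $((1-1/C)p,\,0)$ that burns nothing. We can add $\eta\,(p,1-p)$ to it and
keep the sale as long as $\eta(1-2p)\le(1-1/C)p$. The largest such $\eta$ gives
the value
\[
\frac{\eta}{1+\eta}=\frac{(C-1)p}{C(1-p)-p},
\]
which is the optimal value that Liu and Yu compute from their minimax formula.

\section{Discussions}\label{sec:discuss}

\subsection{Comparison with the Original Proof}

The proof in \citet{LY} rests on their minimax formula, obtained from linear
programming duality and Sion's theorem, and on their saddle-point description
of optimal mechanisms. It divides the posteriors into those with positive and
those with zero weight under the multiplier. A supporting hyperplane and the
equality case of the Cauchy--Schwarz inequality show that the first group has a
constant payoff. A separate argument confines the second group to a face of the
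simplex. An induction with two cases handles that face, and the
characterization of \citet{LR} produces the cheap-talk equilibrium.

Our proof uses none of these steps. It needs only the existence of a maximum on
a compact set and three substitutions, each checked by adding vectors. The
saving comes from comparing the \emph{gross} payoffs $v(a_i)$ with the
\emph{net} value $k$. One entry with $v(a_i)>k$ suffices for an improvement.
When there is none, the plan at hand is already cheap talk, and no further
equilibrium has to be found.

\subsection{The Role of Each Hypothesis}

Each hypothesis of Theorem~\ref{thm:main} has a visible role. The gap between
$C_1$ and $C_2$ leaves room for the extra burning in the first step.
Assumption~\ref{ass:generic} is used once, to choose the piece cut off in the
second step. The threshold $\hi-\lo$ ensures that the net payoff $\lo$ can be
delivered at every belief with a burn strictly below the budget.

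\section{Concluding Remarks}

This paper explains the gain from a larger burning budget by constructing it.
Above the threshold, an optimal mechanism that never exhausts its budget must
produce a cheap-talk outcome, and the theorem of Liu and Yu follows at once. We
have not revisited their formulas for the value or their threshold-free result
for two types. Since the construction is explicit, tracking the sizes of its
three perturbations may be a way to bound the gain from below.

\appendix
\section*{\centering Appendix}

\section{Omitted Proofs}

\subsection{Omitted Proofs in Section~\ref{sec:simplify}}

\begin{proof}[Proof of Lemma~\ref{lem:plans}]
(i) Given an equilibrium, form one entry $(q,a,t)$ for each triple $(s,t,a)$ of
positive probability, with $q(\theta)=\Pr(\theta,s,t,a)$. The action is
independent of the type given $(s,t)$. Hence $q$ is a positive multiple of the
posterior at $(s,t)$, and $a\in RO(q)$. The masses sum to $\mu_0$. The payoff
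from a report does not depend on the true type, so all types obtain the same
payoff $k$, which is \eqref{eq:IC}. For a cheap-talk equilibrium with any
message space, use instead one entry $(\Pr(\cdot,a),a,0)$ for each action
played. Its mass is a positive multiple of an average of posteriors at which
$a$ is optimal, so the same argument applies.

Conversely, given a plan, let $M=\Theta$, let $S$ index the entries, and set
$\phi(i,t_i|\theta)=q_i(\theta)/\mu_0(\theta)$. This is a distribution by
\eqref{eq:BP}. Under truthful reporting, the posterior at $(i,t_i)$ is
proportional to $q_i$, so the Receiver is willing to play $a_i$. Every report
then pays $k$ by \eqref{eq:IC}, so truthful reporting is optimal. No report
leads to any other pair $(s,t)$. At such pairs, assign any belief and a best
response to it.

(ii) Apply \eqref{eq:lottery} to every entry of a plan, and then add up the
masses of entries with the same action and burn. The result is a plan with the
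same value, because each set $\{q:a\in RO(q)\}$ is a convex cone. It therefore
suffices to maximize $k$ over tuples
$\bigl((q_{a,t})_{a\in A,\,t\in\{0,C\}},\,k\bigr)$ that satisfy
Definition~\ref{def:plan}, with zero masses allowed. These tuples form a closed
and bounded set. The set is nonempty, since the single entry $(\mu_0,a,0)$ with
$a\in RO(\mu_0)$ is a plan. Hence the maximum is attained, and by (i) it equals
$\V_C(\mu_0)$.

(iii) Summing the coordinates of \eqref{eq:BP} and \eqref{eq:IC} shows that $k$
is an average of the numbers $v(a_i)-t_i$ with positive weights. Since
$v(a_i)\le k$ and $t_i\ge0$, we must have $v(a_i)=k$ and $t_i=0$ for all $i$.
Let type $\theta$ himself send message $i$ with probability
$q_i(\theta)/\mu_0(\theta)$. Let the Receiver answer $i$ with $a_i$ and treat
any unused message as the first one. She is best responding, and every message
pays the Sender $k$. This is a cheap-talk equilibrium.
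\end{proof}

\subsection{Omitted Proofs in Section~\ref{sec:main}}\label{app:main}

\begin{proof}[Proof of Proposition~\ref{prop:improve}]
Subtracting a constant from $v$, we may assume $k=0$. Write $w_i=v(a_i)-t_i$
and $a=a_j$. Then $\sum_i w_iq_i=0$ and $v(a)>0$.

\medskip\noindent\textbf{Step 1: make the burn at entry $j$ positive.}
For small $\varepsilon>0$, keep the actions and set
\[
q_i'=(1+\varepsilon w_i)\,q_i,\qquad
t_i'=t_i+\frac{\varepsilon w_i^2}{1+\varepsilon w_i},
\qquad\text{so that}\quad
v(a_i)-t_i'=\frac{w_i}{1+\varepsilon w_i}.
\]
There are finitely many entries, so we can choose $\varepsilon$ such that
$1+\varepsilon w_i>0$ and $t_i\le t_i'<C$ for all $i$. Best responses are
unchanged, and
\[
\sum_i q_i'=\mu_0+\varepsilon\sum_i w_iq_i=\mu_0,\qquad
\sum_i\bigl(v(a_i)-t_i'\bigr)q_i'=\sum_i w_iq_i=0.
\]
We thus have another plan with value $0$. Moreover $t_j'>0$, because either
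$t_j>0$ or $w_j=v(a)>0$. Denote the new entry $j$ by $(q,a,t)$, where $0<t<C$.

\medskip\noindent\textbf{Step 2: make $a$ a unique best response.}
By Assumption~\ref{ass:generic}, there is a nonnegative vector $\nu$ with the
same support as $q$ and $RO(\nu)=\{a\}$. Scale it so that $\nu\le q/2$ in every
coordinate, and pick $b\in RO(q-\nu)$. The numbers $g=v(a)-\lo$ and
$h=v(b)-\lo$ lie in $[0,\hi-\lo]\subset[0,C)$. For small $\delta\in(0,1)$,
replace $(q,a,t)$ by three entries:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{ccc|c}
\text{mass}&\text{action}&\text{burn}&\text{net payoff}\times\text{mass}\\
\hline
(1-\delta)\,q & a & (t-\delta g)/(1-\delta) & (v(a)-t)\,q-\delta\lo\,q\\
\delta\,(q-\nu) & b & h & \delta\lo\,(q-\nu)\\
\delta\,\nu & a & g & \delta\lo\,\nu
\end{array}
\]
The first burn lies in $(0,C)$ for small $\delta$, because $t$ does. The first
column sums to $q$, and the last column sums to $(v(a)-t)q$. So we again have a
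plan with budget $C$ and value $0$.

\medskip\noindent\textbf{Step 3: add a multiple of the prior.}
Apply \eqref{eq:lottery} to $(\delta\nu,a,g)$. Since $g<C$, this produces an
entry $(q^*,a,0)$ in which $q^*$ is a positive multiple of $\nu$. Hence
$RO(q^*)=\{a\}$, and by continuity $a\in RO(q^*+\eta\mu_0)$ for small $\eta>0$.
Replace $q^*$ by $q^*+\eta\mu_0$. The left sides of \eqref{eq:BP} and
\eqref{eq:IC} become $(1+\eta)\mu_0$ and $\eta\,v(a)\mu_0$. Dividing all masses
by $1+\eta$ gives a plan with budget $C$ and value $\eta\,v(a)/(1+\eta)>0$. By
Lemma~\ref{lem:plans}(i), $\V_C(\mu_0)>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:outcomes}]
The plan built from the equilibrium in the proof of Lemma~\ref{lem:plans}(i)
has the same joint distribution of types, actions, and burns. If all its burns
are below $C$, Proposition~\ref{prop:improve} gives $v(a_i)\le\V_C(\mu_0)$ for
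all $i$, and Lemma~\ref{lem:plans}(iii) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
By monotonicity, we may take $C$ finite. Let $k=\V_{CT}(\mu_0)\in[\lo,\hi)$,
and choose a belief $\mu$ and an action $a\in RO(\mu)$ with $v(a)=\hi$. For
small $\varepsilon>0$, the vector
$\mu'=(\mu_0-\varepsilon\mu)/(1-\varepsilon)$ is a full-support belief with
$\V_{CT}(\mu')=k$. By Lemma~\ref{lem:plans}(i), there is a plan for the prior
$\mu'$ with budget $0$ and value $k$. Multiply its masses by $1-\varepsilon$
and append the entry $(\varepsilon\mu,\,a,\,\hi-k)$. The result is a plan for
$\mu_0$ with value $k$. Its burns are at most $\hi-\lo<C$, and $v(a)>k$.
Proposition~\ref{prop:improve} gives $\V_C(\mu_0)>\V_{CT}(\mu_0)$. This rules
out the second alternative of Theorem~\ref{thm:main} with $C_2=C$. For any
$C_1\in(\hi-\lo,C)$, we conclude that
$\V_C(\mu_0)>\V_{C_1}(\mu_0)\ge\V_0(\mu_0)$.
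\end{proof}

\end{document}
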